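\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Boundary-value approach to two-sided Markov-modulated
Brownian motion and its fluid approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Latouche and Nguyen showed that the stationary density of a
Markov-modulated Brownian motion reflected at $0$ and at $b>0$ is the
limit of the stationary densities of a family of fluid models, and that
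it is the product of a boundary vector and a matrix function of the
level. We give a short proof of both assertions. A linear change of
variables turns the balance equations of the fluid models into a regular
perturbation of the Brownian ones, and Green's identity shows that the
equation for the boundary vector is the condition of zero flux. Weak
convergence of processes, Riccati equations and their expansions are not
needed. The proof also gives a uniform rate of convergence, whatever the
mean drift.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Markov-modulated Brownian motion (MMBM) is a Brownian motion whose
drift and variance depend on the state of a finite Markov chain.
Reflected at $0$ and at $b>0$, it is a standard model for a finite
buffer in a random environment.

Its stationary distribution has been studied through differential
equations by Rogers~\cite{rogers}, Karandikar and Kulkarni~\cite{kk} and
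D'Auria and Kella~\cite{dk}, through time reversal by
Ivanovs~\cite{ivanovs}, through martingales and Jordan chains by D'Auria
\emph{et al.}~\cite{dikm}, and through matrix-analytic methods by
Horv\'ath and Telek~\cite{ht}. Latouche and Nguyen~\cite{ln}, building
on Ramaswami~\cite{ram} and on their own work~\cite{morph}, approximate
the MMBM by rapidly switching fluid flows. Their main
result~\cite[Theorem~4.11]{ln} says that the stationary densities of
these flows converge to that of the MMBM, that no mass remains at the
boundaries, and that the limit is the product of an explicit matrix
function and a vector $\bs\nu_0$, the normalized null vector of an
explicit matrix $G_1^{(b)}$. Their proof combines weak convergence of
the processes, the Markov-renewal solution of the finite fluid queue,
and an expansion of each factor in that solution.

We prove the whole of this theorem from one elementary fact: a solution
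of the stationary differential equation of the MMBM is determined by its
values at $0$ and $b$. Two observations make this enough. The first is
that the fluid equations, written for the sum and the scaled difference
of their two halves, are smooth in the approximation parameter up to and
including its limiting value, where they \emph{are} the Brownian
equations. The second is that $G_1^{(b)}$ maps the boundary values of a
solution to its boundary fluxes. The tools are classical; in particular,
passing to sums and differences is how Goldstein~\cite{goldstein} and
Kac~\cite{kac} treat the telegraph process.

Section~\ref{sec:prel} introduces the processes. In
Section~\ref{sec:conv} we derive their balance equations and prove
convergence, and in Section~\ref{sec:form} we obtain the product form.
Section~\ref{sec:comp} compares the argument with earlier ones.

\section{Preliminaries}
\label{sec:prel}

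\subsection{The Brownian model and the fluid models}

Let $\kappa(t)$ be an irreducible Markov chain on
$\mathcal M=\{1,\dots,m\}$, with generator $Q$ and stationary row vector
$\bs\alpha$, and let $B(t)$ be an independent standard Brownian motion.
The MMBM has phase $\kappa(t)$ and level $Y(t)$, where
$\mathrm{d}Y(t)=\mu_{\kappa(t)}\ud t+\sigma_{\kappa(t)}\ud B(t)$. We set
$D=\diag(\mu_i)$, $\Theta=\diag(\sigma_i)$ and $V=\Theta^2$. As
in~\cite{ln}, the following holds throughout.

\begin{ass}
$\sigma_i>0$ for every $i\in\mathcal M$.
\end{ass}

For $\eps>0$, the approximating fluid flow has phases
$\{+,-\}\times\mathcal M$. Its phase generator and its diagonal matrix
of velocities are
\[
T=\mat{Q-\eps^{-2}I & \eps^{-2}I\\ \eps^{-2}I & Q-\eps^{-2}I},
\qquad
C=\mat{D+\eps^{-1}\Theta & 0\\ 0 & D-\eps^{-1}\Theta}.
\]
The stationary vector of $T$ is $\frac12\mat{\bs\alpha&\bs\alpha}$. We
take $\eps$ so small that the velocity is positive in the phases $(+,i)$
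and negative in the phases $(-,i)$.

\subsection{Reflection and stationarity}
\label{sec:refl}

The reflected level is $\widetilde Y=Y+W-M\in[0,b]$, where $W$ and $M$
are continuous and nondecreasing, start from zero, and increase only
when $\widetilde Y=0$ and $\widetilde Y=b$, respectively. Every
continuous path starting in $[0,b]$ has exactly one such
reflection~\cite{klrs}. The fluid level is reflected in the same way;
there, $W$ increases only in the phases $(-,i)$ and $M$ only in the
phases $(+,i)$.

Stationary distributions exist by the argument of Loynes~\cite{loynes}.
While two reflected paths with the same driving increments differ, the
upper one is not pushed up and the lower one is not pushed down. So they
keep their order, and their distance never increases. By the first
property, if we start at level $0$ with a stationary phase, then
$\P[\widetilde Y(t)\le x,\kappa(t)=i]$ is nonincreasing in $t$, and
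there is a limiting distribution. By the second, the process is Feller,
and the limit is stationary. The same applies to the fluid flows.

\section{Reflected two-sided processes and their convergence}
\label{sec:conv}

We work with the following equation for a row vector $\bs f(x)$ of
length $m$:
\begin{equation}
\label{e:ode}
\tfrac12\bs f''V-\bs f'D+\bs fQ=\bs 0 .
\end{equation}
Given a stationary distribution of the reflected MMBM, let $\bs F(x)$ be
the row vector with entries $\P[\widetilde Y\le x,\kappa=i]$. Define
$\bs F_\eps=\mat{\bs F_+&\bs F_-}$ likewise for the reflected fluid
flow. The balance equations below are well known (see~\cite{kk,dk} and
Mitra~\cite{mitra}); we derive them for completeness.

\begin{lem}
\label{l:balance}
\leavevmode
\begin{enumerate}
\item[(i)] $\bs F$ has no mass at $0$ or $b$. It solves \eqref{e:ode} on
$[0,b]$, with $\bs F(0)=\bs 0$ and $\bs F(b)=\bs\alpha$.
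\item[(ii)] $\bs F_\eps'C=\bs F_\eps T$ on $(0,b)$, with
$\bs F_+(0)=\bs 0$ and $\bs F_-(b-)=\frac12\bs\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\bs\phi$ be a smooth column vector function with
$\bs\phi(0)=\bs\phi(b)=\bs 0$, and let $\bs g(x)=-\int_x^b\bs\phi$. In
It\^o's formula for $g_{\kappa(t)}(\widetilde Y(t))$, the integrals with
respect to $W$ and $M$ vanish. Taking expectations in the stationary
regime gives
$\int_{[0,b]}\mathrm{d}\bs F\,(\frac12V\bs g''+D\bs g'+Q\bs g)=0$ or, by
Fubini's theorem,
\begin{equation}
\label{e:weak}
\int_{[0,b]}\mathrm{d}\bs F\,\bigl(\tfrac12V\bs\phi'+D\bs\phi\bigr)
=\int_0^b\bs FQ\bs\phi\ud x .
\end{equation}
Thus $\bs F$ solves \eqref{e:ode} on $(0,b)$ in the sense of
distributions. For a linear system with constant coefficients and
nonsingular leading coefficient, such solutions are
classical~\cite[Section~3.1]{hormander}, and so extend smoothly to
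$[0,b]$. We may therefore integrate by parts in \eqref{e:weak}, which
leaves $\bs p^{(0)}V\bs\phi'(0)+\bs p^{(b)}V\bs\phi'(b)=0$, where
$\bs p^{(0)}$ and $\bs p^{(b)}$ are the masses at the boundaries. As
$\bs\phi'(0)$ and $\bs\phi'(b)$ are arbitrary, both masses are zero.
Finally, $\bs F(b)$ is the stationary distribution of the phase.

(ii) Repeat the argument with $(0,C,T)$ in place of $(V,D,Q)$. The
integrals with respect to $W$ and $M$ now vanish as soon as
$\bs\phi_-(0)=\bs\phi_+(b)=\bs 0$. We obtain
$\bs F_\eps'C=\bs F_\eps T$, and then
$\bs p^{(0)}C\bs\phi(0)+\bs p^{(b)}C\bs\phi(b)=0$. As $\bs\phi_+(0)$ and
$\bs\phi_-(b)$ are arbitrary, $\bs p_+^{(0)}=\bs p_-^{(b)}=\bs 0$, and
these are the stated boundary conditions.
\end{proof}

\begin{lem}
\label{l:dirichlet}
Equation \eqref{e:ode} has exactly one solution with any prescribed
values $\bs f(0)$ and $\bs f(b)$.
\end{lem}

\begin{proof}
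The solutions form a space of dimension $2m$, so it suffices to show
that $\bs f(0)=\bs f(b)=\bs 0$ forces $\bs f=\bs 0$. Put
$\langle\bs u,\bs v\rangle=\sum_iu_iv_i/\alpha_i$. Since
$Q\bs 1=\bs 0$ and $\bs\alpha Q=\bs 0$,
\[
\langle\bs uQ,\bs u\rangle
=-\frac12\sum_{i\ne k}\alpha_iQ_{ik}
\Bigl(\frac{u_i}{\alpha_i}-\frac{u_k}{\alpha_k}\Bigr)^2\le0 .
\]
Take the inner product of \eqref{e:ode} with $\bs f$ and integrate over
$[0,b]$. The term
$\langle\bs f'D,\bs f\rangle=\frac12\langle\bs fD,\bs f\rangle'$
contributes nothing, so that
$\frac12\int_0^b\langle\bs f'V,\bs f'\rangle
=\int_0^b\langle\bs fQ,\bs f\rangle\le0$.
Hence $\bs f'=\bs 0$, and $\bs f=\bs 0$.
\end{proof}

By these two lemmas, the stationary distribution of the reflected MMBM
is unique and has a density $\bs\pi=\bs F'$, smooth on $[0,b]$. We write
$\bs\pi_\eps^{(b)}=\bs F_\eps'$ for the stationary density of the fluid
flow on $(0,b)$. Multiplication by $\bs 1_2\otimes I_m$ adds its two
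halves.

\begin{theo}
\label{t:conv}
For small $\eps$, the reflected fluid flow has a unique stationary
distribution. As $\eps\to0$,
\[
\bs\pi_\eps^{(b)}(x)(\bs 1_2\otimes I_m)=\bs\pi(x)+O(\eps)
\quad\text{uniformly on }(0,b),
\]
and the masses at the boundaries are
$\bs p_-^{(0)}=\frac\eps2\bs\pi(0)\Theta+O(\eps^2)$ and
$\bs p_+^{(b)}=\frac\eps2\bs\pi(b)\Theta+O(\eps^2)$.
\end{theo}

\begin{proof}
Let $\bs s=\bs F_++\bs F_-$ and $\bs d=(\bs F_+-\bs F_-)/\eps$ on
$[0,b)$, extended to $b$ by continuity. The two halves of
$\bs F_\eps'C=\bs F_\eps T$ are
$\bs F_\pm'(D\pm\eps^{-1}\Theta)=\bs F_\pm Q\mp\eps^{-1}\bs d$. After we
add and subtract them, Lemma~\ref{l:balance}(ii) reads
\begin{equation}
\label{e:sd}
\begin{aligned}
\bs s'D+\bs d'\Theta&=\bs sQ, &\qquad
\bs s(0)+\eps\bs d(0)&=\bs 0,\\
\bs s'\Theta+\eps^2\bs d'D&=\bs d(\eps^2Q-2I), &
\bs s(b)-\eps\bs d(b)&=\bs\alpha .
\end{aligned}
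\end{equation}
This problem makes sense at $\eps=0$. There, the differential equations
say that $\bs d=-\frac12\bs s'\Theta$ and that $\bs s$ solves
\eqref{e:ode}, so by Lemma~\ref{l:balance}(i) the problem is solved by
$\bs s=\bs F$, $\bs d=-\frac12\bs\pi\Theta$.

It remains to see that the solution is smooth in $\eps$. The
differential equations are
$\mat{\bs s&\bs d}'=\mat{\bs s&\bs d}A_\eps$, with
\[
A_\eps=\mat{Q&0\\0&\eps^2Q-2I}\mat{D&\Theta\\ \Theta&\eps^2D}^{-1},
\]
and $A_\eps$ is smooth near $\eps=0$ because $\Theta$ is nonsingular.
Hence \eqref{e:sd} is equivalent to
\[
\mat{\bs s(x)&\bs d(x)}=\bs d(0)\mat{-\eps I&I}\ue^{A_\eps x},
\quad \bs d(0)\Gamma_\eps=\bs\alpha,
\quad\text{where }
\Gamma_\eps=\mat{-\eps I&I}\ue^{A_\eps b}\mat{I\\-\eps I}.
\]
If $\bs u\Gamma_0=\bs 0$, then the first half $\bs f$ of
$\mat{\bs 0&\bs u}\ue^{A_0x}$ solves \eqref{e:ode} and vanishes at $0$
and $b$, so $\bs u=-\frac12\bs f'(0)\Theta=\bs 0$ by
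Lemma~\ref{l:dirichlet}. Thus $\Gamma_\eps$ is nonsingular for $\eps$
near $0$, and \eqref{e:sd} has a unique solution, jointly smooth in
$(\eps,x)$. In particular, $\bs s'=\bs\pi+O(\eps)$ and
$\bs d=-\frac12\bs\pi\Theta+O(\eps)$ uniformly on $[0,b]$. The masses
are $\bs s(0)=-\eps\bs d(0)$ and $\bs\alpha-\bs s(b)=-\eps\bs d(b)$.
\end{proof}

\section{Product form of the stationary density}
\label{sec:form}

The formula in~\cite{ln} is stated under one more condition.

\begin{ass}
\label{a:drift}
$\bs\alpha D\bs 1\neq0$.
\end{ass}

Let $U$ and $U^*$ be any real $m\times m$ matrices (the star is only a
label) such that
\begin{equation}
\label{e:U}
\begin{gathered}
\tfrac12VU^2+DU+Q=0,\qquad \tfrac12V(U^*)^2-DU^*+Q=0,\\
\text{$U$ and $-U^*$ have no common eigenvalue.}
\end{gathered}
\end{equation}

\begin{rem}
The pair used in~\cite{ln} is written $\Theta^{-1}\Psi_1$,
$\Theta^{-1}\Psi_1^*$ there. It is specified by these two equations and
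by the location of the eigenvalues, and it consists of the first passage
generators of the MMBM. That is, $[\ue^{Ux}]_{ik}$ is the probability
that $Y$, started at level $x\ge0$ in phase $i$, reaches $0$ and first
does so in phase $k$; and $U^*$ is the same matrix for $-Y$.

We recall why these satisfy \eqref{e:U};
see also~\cite[Section~2.2]{ivanovs}. Each column of $\ue^{Ux}$,
evaluated along the process stopped at level $0$, is a martingale, so
It\^o's formula gives the first equation. The second follows by
symmetry. As $U$ and $U^*$ are generators, possibly defective, their
nonzero eigenvalues have negative real parts. By
Assumption~\ref{a:drift}, $Y$ drifts to $+\infty$ or to $-\infty$, so
$\ue^{Ux}$ or $\ue^{U^*x}$ tends to zero as $x\to\infty$, and $0$ is not
a common eigenvalue. Only \eqref{e:U} is used below.
\end{rem}

Following~\cite{ln}, define $\Psi_1=\Theta U$, $\Psi_1^*=\Theta U^*$,
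\[
K_0=\Psi_1\Theta^{-1}+2V^{-1}D,\qquad
K_0^*=\Psi_1^*\Theta^{-1}-2V^{-1}D,\qquad
G_1^{(b)}=\mat{L_1&P_1\\ \widetilde P_1&\widetilde L_1},
\]
where
\begin{equation}
\label{e:G}
\begin{aligned}
P_1&=(\Psi_1^*\ue^{U^*b}\ue^{Ub}+\Psi_1)(I-\ue^{U^*b}\ue^{Ub})^{-1},
&\quad L_1&=(\Psi_1-P_1)\ue^{-Ub},\\
\widetilde P_1&=(\Psi_1\ue^{Ub}\ue^{U^*b}+\Psi_1^*)
(I-\ue^{Ub}\ue^{U^*b})^{-1},
&\widetilde L_1&=(\Psi_1^*-\widetilde P_1)\ue^{-U^*b}.
\end{aligned}
\end{equation}
We check in Lemma~\ref{l:green} that the inverses exist. We also set
\[
E(x)=\mat{\ue^{K_0x}\Theta^{-1}\\ \ue^{K_0^*(b-x)}\Theta^{-1}},
\qquad
N=\mat{E(0)\Theta&E(b)\Theta}=\mat{I&\ue^{K_0b}\\ \ue^{K_0^*b}&I}.
\]
To a solution $\bs f$ of \eqref{e:ode} we attach its \emph{boundary
vector} and its \emph{flux},
\[
\bs\nu(\bs f)=\mat{\bs f(0)\Theta&\bs f(b)\Theta},
\qquad
\bs j=\bs fD-\tfrac12\bs f'V .
\]
Equation \eqref{e:ode} says that $\bs j'=\bs fQ$, and
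Lemma~\ref{l:dirichlet} says that $\bs f\mapsto\bs\nu(\bs f)$ is a
bijection from the solutions onto $\mathbb R^{2m}$.

\begin{lem}
\label{l:sum}
The matrix $U+U^*$ is nonsingular.
\end{lem}

\begin{proof}
Let $\bs v$ be in its kernel, and put $\bs w=U\bs v=-U^*\bs v$. The
difference of the two equations in \eqref{e:U} gives
$U^2\bs v=(U^*)^2\bs v$, that is, $(U+U^*)\bs w=\bs 0$. So the kernel is
invariant under $U$, and $U=-U^*$ on it. If it were not trivial, $U$ and
$-U^*$ would share an eigenvalue.
\end{proof}

The next two lemmas account for the two factors of the density.

\begin{lem}
\label{l:interp}
The matrix $N$ is nonsingular, and $\bs f(x)=\bs\nu(\bs f)N^{-1}E(x)$
for every solution $\bs f$ of \eqref{e:ode}.
\end{lem}

\begin{proof}
The first $m$ rows of $E$ solve \eqref{e:ode}, because
\[
K_0\bigl(\tfrac12K_0\Theta-\Theta^{-1}D\bigr)+\Theta^{-1}Q
=\tfrac12K_0\Psi_1+\Theta^{-1}Q
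=\Theta^{-1}\bigl(\tfrac12VU^2+DU+Q\bigr)=0 .
\]
So do the last $m$ rows, by the same computation with $-D$ and $U^*$.
Thus $\bs f=\mat{\bs y&\bs z}E$ is a solution for all $\bs y$ and
$\bs z$, and $\bs\nu(\bs f)=\mat{\bs y&\bs z}N$. If this vector is zero,
then $\bs f=\bs 0$ by Lemma~\ref{l:dirichlet}. In that case
$\bs z\ue^{K_0^*b}=-\bs y$ and
\[
\bs 0=\bs f'(0)\Theta=\bs y(K_0+K_0^*)=\bs y\Theta(U+U^*)\Theta^{-1},
\]
so $\bs y=\bs z=\bs 0$ by Lemma~\ref{l:sum}. Hence $N$ is nonsingular.
The two sides of the asserted formula are solutions with the same
boundary vector, so they coincide.
\end{proof}

\begin{lem}
\label{l:green}
The inverses in \eqref{e:G} exist, and
$\bs\nu(\bs f)\,G_1^{(b)}=2\mat{\bs j(b)&-\bs j(0)}$ for every solution
$\bs f$ of \eqref{e:ode}.
\end{lem}

\begin{proof}
By \eqref{e:U}, the matrix $H(x)=\mat{\ue^{U^*(b-x)}&\ue^{Ux}}$
satisfies $\frac12VH''+DH'+QH=0$. This gives Green's identity
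\[
(\bs fVH'+2\bs jH)'=\bs f\,(VH''+2DH'+2QH)=\bs 0 .
\]
Integrating over $[0,b]$, we find that
\begin{equation}
\label{e:green}
\bs\nu(\bs f)\,S=2\mat{\bs j(b)&-\bs j(0)}R,
\end{equation}
where
\[
R=\mat{H(b)\\H(0)}=\mat{I&\ue^{Ub}\\ \ue^{U^*b}&I},
\qquad
S=\mat{\Theta H'(0)\\-\Theta H'(b)}
=\mat{-\Psi_1^*\ue^{U^*b}&\Psi_1\\ \Psi_1^*&-\Psi_1\ue^{Ub}}.
\]
It suffices to show that $R$ is nonsingular and that $G_1^{(b)}R=S$.

If $R\bs v=\bs 0$, then $S\bs v=\bs 0$ by \eqref{e:green}, since
$\bs\nu(\bs f)$ is arbitrary. Therefore $\bs v$ is annihilated by
$H'(0)+U^*H(0)=\mat{0&U+U^*}$ and by $H(b)=\mat{I&\ue^{Ub}}$, and
$\bs v=\bs 0$ by Lemma~\ref{l:sum}. So $R$ is nonsingular, and so are
its Schur complements, which are the matrices inverted in \eqref{e:G}.

The first block row of $G_1^{(b)}R=S$ reads
\[
L_1+P_1\ue^{U^*b}=-\Psi_1^*\ue^{U^*b},
\qquad L_1\ue^{Ub}+P_1=\Psi_1 .
\]
The second equation is the definition of $L_1$. Given that, the first,
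multiplied on the right by $\ue^{Ub}$, is the definition of $P_1$. The
other block row follows on exchanging $U$ and $U^*$.
\end{proof}

We can now prove the theorem of Latouche and Nguyen.

\begin{theo}[{\cite[Theorem~4.11]{ln}}]
\label{t:main}
The system $\bs\nu_0G_1^{(b)}=\bs 0$, $\bs\nu_0\bs 1=1$ has a unique
solution, and this solution is a probability vector. The stationary
distribution of $\{\widetilde Y(t),\kappa(t)\}$ has no mass at $0$ or
$b$, and for $0<x<b$ its density is
\begin{equation}
\label{e:main}
\bs\pi(x)=\lim_{\eps\to0}\bs\pi_\eps^{(b)}(x)(\bs 1_2\otimes I_m)
=c^*\bs\nu_0\mat{I&\ue^{K_0b}\\ \ue^{K_0^*b}&I}^{-1}
\mat{\ue^{K_0x}\Theta^{-1}\\ \ue^{K_0^*(b-x)}\Theta^{-1}},
\end{equation}
where $c^*>0$ is the normalizing constant.
\end{theo}

\begin{proof}
Lemma~\ref{l:balance} and Theorem~\ref{t:conv} give the absence of
boundary masses and the first equality. Since $\bs F$ solves
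\eqref{e:ode}, so does $\bs\pi=\bs F'$, and
$\bs\pi(x)=\bs\nu(\bs\pi)N^{-1}E(x)$ by Lemma~\ref{l:interp}. The vector
$\bs\nu(\bs\pi)$ is nonnegative, and it is not zero because $\bs\pi$ is
not. It remains to show that it spans the left kernel of $G_1^{(b)}$;
the theorem then holds with $c^*=\bs\nu(\bs\pi)\bs 1$ and
$\bs\nu_0=\bs\nu(\bs\pi)/c^*$.

By Lemmas~\ref{l:dirichlet} and~\ref{l:green}, that kernel consists of
the boundary vectors of the solutions whose flux vanishes at $0$ and
$b$. The flux of $\bs\pi$ is $\bs F'D-\frac12\bs F''V=\bs FQ$, which
does vanish there. Conversely, let $\bs f$ be a solution with
$\bs j(0)=\bs j(b)=\bs 0$, and put $\bs\Phi(x)=\int_0^x\bs f$.
Integrating $\bs j'=\bs fQ$ gives $\bs j=\bs\Phi Q$, which says that
$\bs\Phi$ solves \eqref{e:ode}. Moreover, $\bs\Phi(0)=\bs 0$ and
$\bs\Phi(b)Q=\bs 0$, so $\bs\Phi(b)=c\bs\alpha$ for some scalar $c$. By
Lemma~\ref{l:dirichlet}, $\bs\Phi=c\bs F$, and hence $\bs f=c\bs\pi$.
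\end{proof}

\begin{rem}
The proof identifies both factors in \eqref{e:main}. The vector
$c^*\bs\nu_0$ is $\mat{\bs\pi(0)\Theta&\bs\pi(b)\Theta}$, and the matrix
$N^{-1}E(x)$ recovers a solution of \eqref{e:ode} from its boundary
values.
\end{rem}

\begin{rem}
Assumption~\ref{a:drift} serves only to provide a pair satisfying
\eqref{e:U}, and Theorem~\ref{t:conv} holds without it. When
$\bs\alpha D\bs 1=0$, take for the rows of $E$ any basis of solutions of
\eqref{e:ode}, and for the columns of $H$ any basis of solutions of
$\frac12V\bs h''+D\bs h'+Q\bs h=\bs 0$. Define $N$, $R$ and $S$ from the
boundary values of $E$ and $H$ as before. Then $N$ is nonsingular by
Lemma~\ref{l:dirichlet}, and $R$ is nonsingular because $R\bs v=\bs 0$
gives $H(0)\bs v=H'(0)\bs v=\bs 0$ by \eqref{e:green}. The last proof
then yields $\bs\pi(x)=c^*\bs\nu_0N^{-1}E(x)$, with $SR^{-1}$ in the
role of $G_1^{(b)}$.
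\end{rem}

\section{Comparison with earlier proofs}
\label{sec:comp}

The proof in~\cite{ln} rests on three substantial results: the weak
convergence of the fluid flows to the MMBM~\cite{morph}; the solution of
the finite fluid queue by da Silva Soares and Latouche, extended to
general rates in~\cite[Theorem~4.4]{ln}; and the expansion in $\eps$ of
the minimal solutions of two Riccati equations, proved in the appendix
of~\cite{morph}. It continues with an interchange of limits and with
five lemmas that expand the factors of the fluid density. None of these
is used here. We pass to the limit in the equations \eqref{e:sd}, where
it amounts to setting $\eps=0$, and we need the product form only for
the limit. The same authors later obtained a related formula by a
regenerative argument~\cite{feedback}, which allows more general
behaviour at the boundaries but still relies on those expansions.

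Several of our ingredients appear in these papers for other purposes.
In~\cite{morph}, sums and differences are used to prove convergence of
the transform of the unreflected flow, and the quadratic equations for
$K_0$ and $K_0^*$ are noted. The linear system $G_1^{(b)}R=S$ arises
in~\cite{ln} by matching powers of $\eps$, and the blocks of $G_1^{(b)}$
are known to be scaled boundary derivatives of exit probabilities;
see~\cite[Section~4]{feedback}, which credits the journal version
of~\cite{ln}. Writing the solution of \eqref{e:ode} with two matrix
exponentials is standard~\cite{rogers,dk,ht}. What we add is the
regular form \eqref{e:sd} of the stationary problem and the use of the
flux identity of Lemma~\ref{l:green}, which together reduce the theorem
to Lemma~\ref{l:dirichlet}.

The time-reversal argument of Ivanovs~\cite{ivanovs} is short and,
unlike ours, allows some variances to vanish. It expresses the Brownian
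density through the reversed process, and gives neither the fluid limit
nor the characterization of $\bs\nu_0$. In~\cite[Section~5]{ln}, the
formula of Rogers and Ivanovs is rewritten as
\begin{equation}
\label{e:ri}
\bs\pi(x)=-\bs\alpha\Theta\,(I-\ue^{K_0b}\ue^{K_0^*b})^{-1}
\mat{K_0&\ue^{K_0b}K_0^*}E(x),
\end{equation}
and the algebra that reconciles it with \eqref{e:main} is omitted.
Lemma~\ref{l:interp} makes that algebra unnecessary. The function
$\bs\alpha-\bs F$ solves \eqref{e:ode} and has boundary vector
$\mat{\bs\alpha\Theta&\bs 0}$, so
\[
\bs\alpha-\bs F(x)=\mat{\bs\alpha\Theta&\bs 0}N^{-1}E(x)
=\bs\alpha\Theta\,(I-\ue^{K_0b}\ue^{K_0^*b})^{-1}
\mat{I&-\ue^{K_0b}}E(x),
\]
and differentiation gives \eqref{e:ri}. Thus \eqref{e:ri} comes from
applying Lemma~\ref{l:interp} to the tail of the distribution, and
\eqref{e:main} from applying it to the density.

\end{document}
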